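\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\boe}{\mathbf{e}}
\newcommand{\bphi}{\bm{\phi}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\te}{\theta}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\partial}
\newcommand{\rc}{r_{\mathrm{cal}}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Sharp phase transition threshold and stability of magnetic skyrmions beyond the Bogomol'nyi case}
\author{Claude}
\date{Autonomous unpublished manuscript}
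\maketitle

\begin{abstract}
We study the planar Landau--Lifshitz energy with Dzyaloshinskii--Moriya interaction of strength $r$. For the quartic potential, Ibrahim and Shimizu found a transition at $r=1$, where the skyrmion loses its stability and the energy its lower bound. We determine the exact threshold for the lower bound, in every degree, for all the potentials $|\bn-\boe_3|^p$ with $2\le p\le4$ and for all nonnegative potentials made of a Zeeman and an anisotropy term. For the Zeeman potential the threshold is $4/\pi$. In that case we also prove that the skyrmion is stable up to and beyond the threshold, that it is unstable for large $r$, and that it remains the global minimizer past the endpoint of the calibration method.
\end{abstract}

\section{Introduction}

This paper concerns the energy
\[
E[\bn]=D[\bn]+rH[\bn]+V[\bn],\qquad \bn:\R^2\to\Sp^2,\quad r>0,
\]
where, with $\te=\arccos n_3$,
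\[
D[\bn]=\frac12\int_{\R^2}|\nabla\bn|^2dx,\quad
H[\bn]=\int_{\R^2}(\bn-\boe_3)\cdot\nabla\times\bn\,dx,\quad
V[\bn]=\frac12\int_{\R^2}W(\te)^2dx .
\]
The three terms model the exchange interaction, the Dzyaloshinskii--Moriya interaction, and the applied field together with the anisotropy. A large $r$ means a weak field. As $r$ grows, isolated skyrmions are expected to give way to helical patterns \cite{BH}. We work in
\[
\cM=\{\bn:\ D[\bn]+V[\bn]<\infty,\ \bn-\boe_3\in L^4(\R^2)\},
\]
where $E$ is finite and the degree $Q[\bn]=\frac1{4\pi}\int\bn\cdot\rd_1\bn\times\rd_2\bn\,dx$ is an integer.

Throughout, $s=\sin(\te/2)$ and $c=\cos(\te/2)$. We call $W\in C([0,\pi])$ \emph{admissible} if it is positive and $C^1$ on $(0,\pi)$ and
\begin{equation}\label{adm}
W/\sin\te\ \text{ is nondecreasing},\qquad s^2W\ \text{ is a concave function of }s^4 .
\end{equation}
This covers the two standard families (see Section \ref{Sex}):
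\begin{align}
\tfrac12W^2&=2^{1-p}|\bn-\boe_3|^p, &&2\le p\le4,\label{Vp}\\
\tfrac12W^2&=Z(1-n_3)+\tfrac K2(1-n_3^2), &&Z\ge0,\quad Z+K\ge0,\quad (Z,K)\ne(0,0).\label{VZ}
\end{align}

For $p=4$, the Bogomol'nyi case, D\"oring and Melcher \cite{DM} factorized the energy and showed that an explicit skyrmion minimizes it in degree $-1$ if $r\le1$. Ibrahim and Shimizu \cite{IS} proved that for $r>1$ this skyrmion is unstable and the infimum is $-\infty$. All degrees were then treated in \cite{IMRS}. Our first result locates the transition for every admissible potential.

\begin{thm}\label{T1}
Let $W$ be admissible and put $r_*=\frac1\pi\int_0^\pi W\,d\te$. For every $k\in\mathbb Z$,
\[
\inf_{\bn\in\cM,\ Q[\bn]=k}E[\bn]>-\infty\quad\Longleftrightarrow\quad r\le r_* .
\]
Moreover, there is an explicit $\gamma=\gamma(W)\in[-4\pi,4\pi]$ such that, for $r\le r_*$ and $\bn\in\cM$,
\begin{equation}\label{lower}
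E[\bn]\ge\frac{r^2}{r_*^2}\,\gamma\,Q[\bn]+\Big(1-\frac{r^2}{r_*^2}\Big)D[\bn].
\end{equation}
In particular, $\boe_3$ is a minimizer in degree $0$ if and only if $r\le r_*$.
\end{thm}

For \eqref{Vp} we get $r_*=\frac2{\sqrt\pi}\Gamma(\frac{p+2}4)/\Gamma(\frac{p+4}4)$, which is $1$ for $p=4$ and $4/\pi$ for $p=2$. At $r=r_*$ a straight $2\pi$-wall has zero energy, and this value is classical in physics \cite{Dz,BH}. The content of Theorem \ref{T1} is that no two-dimensional pattern of fixed degree produces a transition earlier.

Next we turn to the skyrmion itself, for the Zeeman potential $p=2$, that is, $W=2s$. In polar coordinates $(\rho,\psi)$, a \emph{skyrmion} is a smooth critical point
\[
\bh=(-\sin\psi\sin\te(\rho),\ \cos\psi\sin\te(\rho),\ \cos\te(\rho))
\]
such that $\te(0)=\pi$, $\te'<0$ on $[0,\infty)$, and $\te,\te'$ decay exponentially. Its profile solves
\begin{equation}\label{ode}
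\te''+\frac{\te'}\rho-\frac{\sin\te\cos\te}{\rho^2}+\frac{2r\sin^2\te}\rho-\sin\te=0 .
\end{equation}
A skyrmion exists for every $r>0$ \cite[Proposition 4.1]{Li}. Duan \cite[Theorem 1.2]{Du} proved the following.
\begin{itemize}
\item[(D)] For $r\le\sqrt2$ the skyrmion is unique, and $a(r)=-\te'(0)$ is continuous and strictly decreasing. It equals $1$ at some $\rc\in(1,4/\pi)$. For $r\le\rc$, the minimizers of degree $-1$ are the translates of $\bh$.
\end{itemize}
Numerically $\rc\approx1.17$, while $4/\pi\approx1.273$. The calibration behind (D) is valid only if $a\ge1$ \cite{Du,Li}. To our knowledge, neither a lower bound for $E$ nor the stability of $\bh$ was known for any $r\in(\rc,4/\pi]$.

We call $\bh$ \emph{stable} if there is $\delta>0$ such that
\[
E[\bn]-E[\bh]\ge\delta\inf_{x_0\in\R^2}\|\bn-\bh(\cdot-x_0)\|_{H^1}^2\qquad\text{whenever }\|\bn-\bh\|_{H^1}<\delta .
\]
We call it \emph{unstable} if each of its $H^1$-neighborhoods contains a map of lower energy.

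\begin{thm}\label{T2}
Let $p=2$. There is $r_s>4/\pi$ such that the skyrmion is stable for all $0<r<r_s$. If $r\ge4$, every skyrmion is unstable.
\end{thm}

Thus the skyrmion is stable whenever the energy is bounded below. The two transitions, which coincide for $p=4$, are distinct for $p=2$: for $4/\pi<r<r_s$ the skyrmion is a local minimizer although the infimum is $-\infty$. We also show that global minimality does not end at $\rc$.

\begin{thm}\label{T3}
Let $p=2$. There is $r_m>\rc$ such that, for $0<r<r_m$, the minimizers of $E$ in degree $-1$ are exactly the translates of $\bh$.
\end{thm}

We expect global minimality to persist up to $4/\pi$, but we have not been able to prove this. Nor do we determine where stability is lost; numerical work places that point near $r=1.33$ \cite{SG}. Statement (D) enters our proofs only in Theorem \ref{T3} and in the step from $r\le4/\pi$ to $r<r_s$.

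Our starting point is the decomposition of the energy density into a weighted Jacobian, a divergence and a quadratic remainder, due to Di Fratta, Muratov, Simon and Slastikov \cite{DMSS}, Duan \cite{Du} and Li \cite{Li}. These authors center it at the skyrmion. For Theorem \ref{T1} we center it at the wall instead. For $r>\rc$ the remainder centered at the skyrmion is indefinite near the core. We control its negative part by isoperimetric inequalities on the level curves of $n_3$. In Theorem \ref{T2}, the weight given to each curve comes from the difference between the two decompositions.

Let us mention some further related work. Melcher \cite{Me} constructed minimizers for $p=2$ and $r<1$, and Li and Melcher \cite{LM} proved stability for small $r$. Unboundedness for $p=2$ and $r>4/\pi$ is shown in \cite{Du}. The case $Z=0$ of \eqref{VZ}, including its threshold, is settled in \cite{DMSS}. For $Z>|K|$, stability and instability in parts of the parameter range are studied in \cite{IS2}, and global minimality is proved in \cite{Li} when $4r\sqrt Z\le3Z-K$.

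Section \ref{S2} contains the factorization, and Section \ref{S3} the proof of Theorem \ref{T1}. In Section \ref{S4} we reduce stability to a differential inequality, which we solve in Section \ref{S5}. Theorem \ref{T3} is proved in Section \ref{S6}. Technical verifications are collected in Section \ref{S7}.

\section{Factorization of the energy}\label{S2}

Let $\bn\in\cM$. Where $\bn\ne\pm\boe_3$, write $\bn=(\sin\te\,\nu^\perp,\cos\te)$ with $|\nu|=1$ and $\nu^\perp=(-\nu_2,\nu_1)$. Put $\rd_j\varphi=\nu^\perp\cdot\rd_j\nu$ and
\[
A=\begin{pmatrix}-\nu\cdot\nabla\te&-\nu^\perp\cdot\nabla\te\\ \sin\te\,\nu\cdot\nabla\varphi&\sin\te\,\nu^\perp\cdot\nabla\varphi\end{pmatrix}.
\]
On $\{\bn=\pm\boe_3\}$ we have $\nabla\bn=0$ a.e., and we put $A=0$. Direct computation gives
\begin{gather*}
|\nabla\bn|^2=|A|^2,\qquad \bn\cdot\rd_1\bn\times\rd_2\bn=-\det A,\qquad
\dv(F(\te)\nu)=-F'A_{11}+\frac F{\sin\te}A_{22},\\
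(\bn-\boe_3)\cdot\nabla\times\bn=-2\sin^2\te\,A_{11}-\dv\big((1-\cos\te)\sin\te\,\nu\big).
\end{gather*}
The next lemma is the identity of \cite{DMSS,Du,Li}, in a form that allows $\be=0$.

\begin{lem}\label{Lid}
Let $\al,\be,g$ be continuous functions of $\te\in(0,\pi)$, with $g$ bounded and $|\al|+|\be|\le CW$. Put $F=(\be+g\al)\sin\te$ and assume that
\begin{equation}\label{compat}
W^2=\al^2+\be^2+2g\al\be,\qquad \frac{dF}{d\te}=2r\sin^2\te-\al-g\be .
\end{equation}
Then, for all $\bn\in\cM$,
\[
E[\bn]=2\pi Q[\bn]\int_0^\pi g\sin\te\,d\te+\int_{\R^2}R\,dx,\qquad R=\frac12|B|^2+g\det B,
\]
where $B=A-\operatorname{diag}(\al,\be)$, and $R:=W^2/2$ on $\{\bn=\pm\boe_3\}$.
\end{lem}

\begin{proof}
Expanding $R$ and using \eqref{compat}, we find
\[
\tfrac12|A|^2-2r\sin^2\te\,A_{11}+\tfrac12W^2=R-g\det A+\dv(F\nu).
\]
Let $\Phi$ be either $F\nu$ or $(1-\cos\te)\sin\te\,\nu$. It is a Lipschitz function of $\bn$, with $|\Phi|\le C(W+\te^2)\in L^2$ and $|\nabla\Phi|\le C(W+\te^2)|\nabla\bn|\in L^1$. A cutoff at radius $L$ produces an error at most $C\|\Phi\|_{L^2(|x|>L)}$, so $\int\dv\Phi\,dx=0$.

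It remains to see that $-\int g\det A\,dx=2\pi Q[\bn]\int_0^\pi g\sin\te\,d\te$. For smooth maps $\Sp^2\to\Sp^2$ and $g\in C([0,\pi])$ this is the degree formula. It extends to $\bn$ by stereographic projection and the density of smooth maps in $H^1(\Sp^2;\Sp^2)$ \cite{SU}, and then to our $g$ by dominated convergence.
\end{proof}

Note that $R\ge\frac12(1-|g|)|B|^2$.

\section{Proof of Theorem \ref{T1}}\label{S3}

\subsection{The lower bound}

Define
\begin{equation}\label{Fstar}
F_*(\te)=\int_0^\te\big(2r_*\sin^2\vartheta-W(\vartheta)\big)\,d\vartheta,\qquad g_*=\frac{F_*}{W\sin\te}.
\end{equation}
By the choice of $r_*$, we have $F_*(0)=F_*(\pi)=0$.

\begin{lem}
If $W$ is admissible, then $|g_*|\le1$.
\end{lem}

\begin{proof}
By \eqref{adm}, $\Lambda=d(s^2W)/d(s^4)$ is nonincreasing. Since $(s^4)'=s^2\sin\te$,
\[
(W\sin\te-F_*)'=W'\sin\te+(1+\cos\te)W-2r_*\sin^2\te=(\Lambda-2r_*)\sin^2\te .
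\]
So $W\sin\te-F_*$ first increases and then decreases. It vanishes at $0$ and $\pi$, hence $g_*\le1$.

For the other bound put $q=\frac2\pi\int_\te^\pi\sin^2\vartheta\,d\vartheta\in[0,1]$. As $W/\sin\te$ is nondecreasing,
\[
F_*=(1-q)\int_\te^\pi W-q\int_0^\te W\ge\frac W{\sin\te}(1+\cos\te-2q).
\]
It therefore suffices that $2q\le1+\cos\te+\sin^2\te=(1+\cos\te)(2-\cos\te)$. For $\te\le\pi/2$ the right side is at least $2$. For $\te\ge\pi/2$ we use $2q\le\frac4\pi(1+\cos\te)$.
\end{proof}

For $r=r_*$, Lemma \ref{Lid} applies with $(\al,\be,g)=(W,0,g_*)$, and $R\ge0$. Hence
\[
D+r_*H+V\ge\gamma Q\quad\text{on }\cM,\qquad\gamma=2\pi\int_0^\pi g_*\sin\te\,d\te .
\]
Applying this to $\bn(rx/r_*)$ and multiplying by $r^2/r_*^2$ gives \eqref{lower}. For $p=4$ we have $g_*=1$, and we recover the bound of \cite{DM}.

\subsection{Unboundedness}

As in \cite{IS}, we use a long wall. Let $r>r_*+\eps$ with $\eps>0$, and extend $W$ by $W(2\pi-\te)=W(\te)$. Let $\Theta$ decrease from $2\pi$ to $0$ on a bounded interval according to $\Theta'=-W(\Theta)-\eps$, and be constant on either side. Then
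\[
\int_\R\Big(\frac12\Theta'^2+\frac12W(\Theta)^2+2r\Theta'\sin^2\Theta\Big)\le2\pi(r_*+\eps-r)<0 .
\]
For large $L$, the equivariant map with profile $\Theta(\rho-L)$ has degree $0$ and equals $\boe_3$ off an annulus. Its energy is at most $4\pi^2(r_*+\eps-r)L+O(1)$. In the disc enclosed by the annulus we insert a fixed smooth map of degree $k$ that equals $\boe_3$ off a compact set. Letting $L\to\infty$ completes the proof. \qed

\section{Hessian}\label{S4}

From now on $W=2s$, and $\bh$ is a skyrmion with $a=-\te'(0)$. Put
\[
\al=-\te',\qquad\be=\frac{\sin\te}\rho,\qquad X=\frac\al\be,\qquad G=\frac{W^2-\al^2-\be^2}2,\qquad F=\rho(G+\be^2).
\]
We regard these as functions of either $\rho$ or $\te$; primes now denote $d/d\rho$. By \eqref{ode},
\begin{equation}\label{sys}
\begin{gathered}
\rho\al'=-\al-\be\cos\te+2r\sin^2\te-\rho\sin\te,\qquad\rho\be'=-\be-\al\cos\te,\\
2F'=W^2+\al^2-\be^2-4r\al\sin^2\te .
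\end{gathered}
\end{equation}
The following facts are proved in Section \ref{Sprof}.

\begin{lem}\label{Lprof}
For every $r>0$ the following hold.
\begin{itemize}
\item[(i)] $\be\le\al<W+\be$. In particular $G>-\al\be$.
\item[(ii)] There is $\rho_1\in[0,\infty)$, positive exactly when $a<1$, such that $\al+\be<W$ and $4rs>3$ on $(0,\rho_1)$, while $\al+\be>W$ on $(\rho_1,\infty)$. In particular $G<\al\be$ exactly when $\rho>\rho_1$.
\item[(iii)] $X^2\le1+\frac23r^2c^2(2+s^{-2})$.
\end{itemize}
\end{lem}

By \eqref{sys} and Lemma \ref{Lprof}, Lemma \ref{Lid} applies with $g=G/(\al\be)$, and $B=0$ for $\bn=\bh$. The map $\bh$ is a diffeomorphism onto $\Sp^2\setminus\{\boe_3\}$. So, where $\bn\ne\boe_3$, we may write $\bn(x)=\bh(x+v(x))$. Then $B=\operatorname{diag}(\al,\be)\,M$, where $M$ is the matrix of $\nabla v$ in the frame $(\nu,\nu^\perp)$. Therefore
\begin{equation}\label{excess}
E[\bn]-E[\bh]=\int_{\{\bn\ne\boe_3\}}\Big(\frac12|B|^2+G\det\nabla v\Big)dx\qquad\text{if }Q[\bn]=-1,
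\end{equation}
with the coefficients evaluated at the polar angle of $\bn$.

On the other hand, $E$ is quadratic in $\bn-\boe_3$, and $\bh$ solves $-\Delta\bh+2r\nabla\times\bh+\bh-\boe_3=\Lambda_{\bh}\bh$, where $\Lambda_{\bh}=|\nabla\bh|^2+2r\bh\cdot\nabla\times\bh+1-h_3$. Since $2\bh\cdot(\bn-\bh)=-|\bn-\bh|^2$, we get, as in \cite{LM,IS},
\begin{equation}\label{quad}
E[\bn]-E[\bh]=\frac12\cH[\bn-\bh],\qquad
\cH[\bxi]=\int|\nabla\bxi|^2+2r\bxi\cdot\nabla\times\bxi+(1-\Lambda_{\bh})|\bxi|^2dx .
\end{equation}
Let $\cK=\operatorname{span}\{\rd_1\bh,\rd_2\bh\}$. We say that $\cH$ is \emph{coercive} if $\cH[\bphi]\ge\delta\|\bphi\|_{H^1}^2$ for some $\delta>0$ and all $\bphi\in H^1$ that are tangent ($\bphi\cdot\bh=0$) and $L^2$-orthogonal to $\cK$.

\begin{lem}[cf.\ \cite{LM}]\label{Lco}
If $\cH$ is coercive, then $\bh$ is stable.
\end{lem}

\begin{proof}
Let $\bn$ be close to $\bh$. After the small translation that minimizes the $L^2$ distance, $\bxi=\bn-\bh$ is orthogonal to $\cK$. Write $\bxi=\bphi+\zeta\bh$ with $\bphi$ tangent. Then $\bphi\perp\cK$ and $\zeta=-|\bxi|^2/2$, so $\|\zeta\|_{L^2}\le C\|\bxi\|_{H^1}^2$. Tangency gives $\int\nabla\bphi:\nabla(\zeta\bh)=\int\zeta\,(2\nabla\bphi:\nabla\bh+\bphi\cdot\Delta\bh)$. Hence
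\[
\cH[\bxi]\ge\cH[\bphi]+\|\nabla\zeta\|_{L^2}^2-C\|\zeta\|_{L^2}\|\bxi\|_{H^1}\ge\delta'\|\bxi\|_{H^1}^2-C\|\bxi\|_{H^1}^3,
\]
and \eqref{quad} concludes the proof.
\end{proof}

We need a weighted isoperimetric inequality on circles.

\begin{lem}\label{LW}
Let $\nu=(\cos\psi,\sin\psi)$, let $v(\psi)\in\R^2$ be smooth and $2\pi$-periodic, and write $\rd_\psi v=T\nu+S\nu^\perp$. For every constant $X>0$,
\[
\int_0^{2\pi}v\times\rd_\psi v\,d\psi\ge-N\int_0^{2\pi}\Big(\frac{S^2}{X^2}+T^2\Big)d\psi,\qquad N:=\frac{X^2+X+1}3 .
\]
\end{lem}

\begin{proof}
If $v=U\nu+Y\nu^\perp$, then $T=\rd_\psi U-Y$, $S=\rd_\psi Y+U$ and $v\times\rd_\psi v=US-YT$. Expand in Fourier series. The mode $k=0$ contributes $|U_0|^2+|Y_0|^2$ to the mean of $US-YT$, and the modes $k=\pm1$ contribute $|S_k|^2$. For $|k|\ge2$ the contribution is
\[
-\frac{|S_k|^2+|T_k|^2+2k\operatorname{Im}(S_k\overline{T_k})}{k^2-1}\ge-\frac{|S_k|^2+|T_k|^2+4|S_k||T_k|}3 .
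\]
Finally, $4|S_k||T_k|\le(X+1)(X^{-2}|S_k|^2+X|T_k|^2)$.
\end{proof}

\begin{prop}[Reduction to a differential inequality]\label{Pred}
Suppose that $\la$ is locally Lipschitz and nonincreasing on $(0,\infty)$, and that
\begin{equation}\label{ric}
\mathcal R[\la]:=\al^2\be^2-(G-\la)^2+N\be^2\rho\la'\ge0\quad\text{a.e.},
\end{equation}
with a positive lower bound on some compact interval $I$ of positive length. Then $\cH$ is coercive.
\end{prop}

\begin{proof}
Let $v\in C_0^\infty(\R^2\setminus\{0\};\R^2)$ and $\bphi=v\cdot\nabla\bh$. Comparing \eqref{excess} and \eqref{quad} for $\bh(x+\eps v)$ as $\eps\to0$, we obtain
\[
\cH[\bphi]=\int\al^2(M_{11}^2+M_{12}^2)+\be^2(M_{21}^2+M_{22}^2)+2G\det M\,dx,
\]
where $M_{12}=T/\rho$ and $M_{22}=S/\rho$. Put $\tilde G=G-\la$. By Stokes' theorem,
\[
2\int\la\det M\,dx=-\int_0^\infty\la'\int_0^{2\pi}v\times\rd_\psi v\,d\psi\,d\rho .
\]
Using Lemma \ref{LW} and completing the squares, we find
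\[
\cH[\bphi]\ge\int\Big(\al M_{11}+\frac{\tilde G}\al M_{22}\Big)^2+\Big(\be M_{21}-\frac{\tilde G}\be M_{12}\Big)^2+\mathcal R[\la]\Big(\frac{M_{22}^2}{\al^2}+\frac{M_{12}^2}{\be^2}\Big)dx .
\]
Thus $\cH[\bphi]\ge\delta\int_{|x|\in I}|\nabla v|^2dx$. By density, this holds for all tangent $\bphi\in H^1$.

If $\cH[\bphi]=0$, then $\bphi$ solves the Jacobi equation and agrees with an element of $\cK$ on an annulus. Its Fourier modes solve linear ODE systems on $(0,\infty)$, so $\bphi\in\cK$. Finally, on tangent fields, $\cH[\bphi]-\|\bphi\|_{H^1}^2$ is weakly continuous. Indeed, $\Lambda_{\bh}$ and $\boe_3-\bh$ decay, $\int\bphi\cdot\nabla\times\bphi=2\int\phi_3(\rd_1\phi_2-\rd_2\phi_1)$, and $\phi_3=\bphi\cdot(\boe_3-\bh)$. Positivity on $\cK^\perp$ therefore implies coercivity.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S5}

If $a\ge1$, then $\la=0$ satisfies \eqref{ric} strictly, by Lemma \ref{Lprof}. So we assume for now that $a<1$ and $r\le r_*=4/\pi$.

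\subsection{Comparison with the wall}

Let $F_*$ and $g_*$ be as in \eqref{Fstar}, and define
\[
\tilde\la=\frac{2(F-F_*(\te))}\rho .
\]
We use the dimensionless quantities
\[
\om=\frac W\be=\frac\rho c,\quad y=\om-X,\quad\eta=1-y^2,\quad\ell=\frac{\tilde\la}{\be^2},\quad b=2(1-g_*)\om,\quad t=1-s .
\]
Lemma \ref{Lprof} says that $X\ge1$, $y>-1$, and $y\ge1$ exactly on $(0,\rho_1]$. From the definitions,
\begin{equation}\label{ell}
\ell=(\om-1)^2-X^2+b=b+\eta-2(1-y)\om .
\end{equation}
From \eqref{sys} we have $(\rho\tilde\la)'=(W-\al)^2-\be^2+4(r_*-r)\al\sin^2\te$. Hence
\begin{equation}\label{dyn}
(\rho\tilde\la)'\ge-\eta\be^2,\qquad\rho\om'=\om(1-Xs^2),\qquad\rho s'=-Xsc^2 .
\end{equation}
We claim that
\begin{equation}\label{b}
\tfrac83\,t\om\le b\le3t\om .
\end{equation}
For a constant $m$, the function $F_*-(1-mt)W\sin\te$ vanishes at $\te=0$ and $\te=\pi$, and its $\te$-derivative is
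\[
2st\big[2m-3+(4r_*-3-m)s+4(r_*-m)s^2\big].
\]
As $s$ runs through $(0,1)$, the bracket changes sign exactly once: from $+$ to $-$ if $m=\frac32$, and from $-$ to $+$ if $m=\frac43$. This proves \eqref{b}.

Let $(0,\rho_*)$ be the maximal initial interval on which $\ell>0$. By \eqref{ell} and \eqref{b}, $\rho_1<\rho_*\le\infty$.

\subsection{A priori bounds}

\begin{lem}\label{Lap}
The following hold on $(0,\rho_*)$.
\begin{itemize}
\item[(a)] $\om>1.95$. If $s\le\frac13$, then $\om\ge2.04+\frac34\log\frac1{3s}$.
\item[(b)] $c^2\ell\le\frac15$.
\item[(c)] If $t\le\frac14$, then $X^2\le1+7.2\,t$ and $\om\le2.75$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By \eqref{ell} and \eqref{b},
\begin{equation}\label{Xom}
X^2\le\om^2+1+(1-3s)\om .
\end{equation}
We have $\om(0)=2/a>2$. At a first point with $\om=1.95$ we would get $X^2s^4\le(6.7525-5.85s)s^4<0.99$, hence $\om'>0$, which is impossible. Now \eqref{Xom} gives $\om/X\ge\frac34$ everywhere, and $\om/X\ge\frac89$ if $s\ge\frac13$. With $\tau=-\log s$ we have $d\rho/d\tau=\om/(Xc)\ge\om/X$. Integrating from $s=\frac12$, we obtain for $s\le\frac13$
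\[
\om\ge\rho\ge1.95\cdot\tfrac{\sqrt3}2+\tfrac89\log\tfrac32+\tfrac34\log\tfrac1{3s}\ge2.04+\tfrac34\log\tfrac1{3s}.
\]

(b) We first show that $2\om+c^{-2}>5.23$. For $s\ge\frac12$ this follows from (a). At a first point of equality we would have $s<\frac12$ and $\om+c^{-2}<3.28$. The two bounds on $\om/X$ would then give
\[
\frac d{d\tau}(2\om+c^{-2})=\frac2{c^2}\Big(\frac\om X-s^2(\om+c^{-2})\Big)>0,
\]
a contradiction. Next, wherever $c^2\ell\ge\frac15$, \eqref{sys} and \eqref{dyn} yield
\[
\frac{\rho(c^2\ell)'}{c^2}\ge\ell(1+2Xc^2)-\eta\ge\frac{2\om+c^{-2}-5.2}5+\Big(y-\frac15\Big)^2\ge0.006 .
\]
If (b) failed, we would thus have $\rho_*=\infty$ and $\ell\to\infty$. But $\rho\tilde\la\to0$ at infinity. So for $\te\le\pi/2$, \eqref{dyn} gives $\rho\tilde\la\le\int_\rho^\infty\be^2\le\rho\be^2$, that is, $\ell\le1$.

(c) The bound on $X$ follows from Lemma \ref{Lprof}(iii), since $\frac23r^2\le1.081$, $c^2=t(1+s)$, and $(1+s)(2+s^{-2})\le6.62$ on $[\frac34,1]$. Hence, at points where $t\le\frac14$ and $\ell\le1.06$,
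\[
(\om-1)^2=X^2+\ell-b\le2.06+t\,(7.2-\tfrac83\om).
\]
This forces $\om<2.7$, and even $\om\le2.46$ if $t\le0.1$. By (b), $\ell\le1.06$ whenever $t\ge0.1$, so (c) holds there.

Let $\rho_2$ be the smaller of $\rho_*$ and the radius at which $t=0.1$. Then $\om(\rho_2)\le2.46$. On $(0,\rho_2)$ we have $X\le1+2c^2$, so $\rho(\log(\om/s))'=1-X(1-2c^2)\ge0$. Therefore $\om\le2.46/0.9<2.75$ on this interval.
\end{proof}

\subsection{Stability}

By \eqref{dyn}, we have $\mathcal R[\tilde\la]\ge\be^4f$, where
\begin{equation}\label{f}
f=X^2-\Big(Xy-\frac\eta2-\ell\Big)^2-N(\ell+\eta).
\end{equation}
The bounds just obtained imply the following elementary fact, which is proved in Section \ref{Salg}.

\begin{lem}\label{Lalg}
We have $f\ge0$ on $(0,\rho_1]$ and $f>0$ on $(\rho_1,\rho_*)$.
\end{lem}

On $(0,\rho_*)$ we also have $\ell+\eta\ge0$. This is clear if $y\le1$, and otherwise $\ell+\eta=b+2(X-1)(y-1)$. So Lemma \ref{Lalg} gives $|G-\tilde\la|\le\al\be$, with strict inequality on $(\rho_1,\rho_*)$. Define
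\[
\la(\rho)=\inf_{(0,\rho]}\tilde\la\quad(\rho<\rho_*),\qquad\la(\rho)=0\quad(\rho\ge\rho_*).
\]
This function is nonnegative, nonincreasing and locally Lipschitz. At almost every point, either $(\la,\la')=(\tilde\la,\tilde\la')$ with $\rho<\rho_*$, in which case \eqref{ric} holds, or $\la'=0$. In the second case we need
\[
G-\al\be\le\la\le G+\al\be .
\]
The upper bound follows from $\la\le\tilde\la$ on $(0,\rho_*)$ and from Lemma \ref{Lprof}(i) beyond. The lower bound is clear for $\rho\ge\rho_1$. On $(0,\rho_1)$ put $\sigma=\al+\be$. Then $s<\sigma<2s$, because $\om<4$. By \eqref{sys} and Lemma \ref{Lprof}(ii),
\[
\rho(\al\be-G)'=2c^2\big[s\sigma(4rs-3)+(2s-\sigma)(\sigma-s)\big]>0 .
\]
So $G-\al\be$ decreases there, and the bound $\tilde\la\ge G-\al\be$ passes to $\la$.

In both cases \eqref{ric} is uniformly strict on compact subintervals of $(\rho_1,\rho_*)$. By Proposition \ref{Pred}, $\cH$ is coercive for every $r\le4/\pi$.

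To pass the threshold, write $\bh_r$ and $\cH_r$ for the skyrmion and its Hessian. By (D) and the continuous dependence of regular solutions of \eqref{ode} on $(a,r)$, the map $r\mapsto\bh_r$ is continuous in $C^1_{\rm loc}$ for $r\le\sqrt2$. It is even continuous in $W^{1,\infty}$, since $\te$ is monotone and $\al<W+\be$. Thus, for $r$ near $r_*$, the projection $\bphi\mapsto\bphi-(\bphi\cdot\bh_r)\bh_r$ identifies the tangent $H^1$ fields along $\bh_{r_*}$ with those along $\bh_r$. Under this identification, $\cH_r\to\cH_{r_*}$ in norm. So $\cH_r$ is uniformly positive on a closed subspace of codimension two. The two translation modes lie in its kernel, and hence span a complement of that subspace. Therefore $\cH_r$ is coercive for $r$ near $r_*$. Lemma \ref{Lco} gives the first assertion of Theorem \ref{T2}.

\subsection{Instability}

Let $r\ge4$. Criticality under dilations gives $rH[\bh]=-2V[\bh]$. By axial symmetry, the maps $\bn_\eps(x)=\bh(e^\eps x_1,e^{-\eps}x_2)$, which tend to $\bh$ in $H^1$, satisfy
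\[
E[\bn_\eps]=D[\bh]\cosh2\eps+rH[\bh]\cosh\eps+V[\bh]=E[\bh]+(2D[\bh]-V[\bh])\eps^2+O(\eps^4).
\]
By Lemma \ref{Lprof}(i), (iii) and the Cauchy--Schwarz inequality,
\[
\frac{2D[\bh]}{2\pi}=\int_0^\pi\Big(X+\frac1X\Big)\sin\te\,d\te\le2+4\int_0^1sX\,ds\le2+4\Big(\frac13+\frac{28}{45}r^2\Big)^{1/2}.
\]
Since $F(0)=F(\infty)=0$, \eqref{sys} gives $\int_0^\infty(W^2+\al^2-\be^2)\,d\rho=2\pi r$. Moreover $\al^2-\be^2\le2\al W$, and $\int_0^\infty2\al W\,d\rho=8$. So $\int_0^\infty W^2d\rho\ge2\pi r-8$. As $0\le W^2\le4$,
\[
\frac{V[\bh]}{2\pi}=\frac12\int_0^\infty W^2\rho\,d\rho\ge\frac1{16}\Big(\int_0^\infty W^2d\rho\Big)^2\ge\frac{(\pi r-4)^2}4 .
\]
At $r=4$ the first bound is below $15$ and the second is above $18$. After division by $r$, the first decreases and the second increases. Hence $2D[\bh]<V[\bh]$ for all $r\ge4$, and $\bh$ is unstable. \qed

\section{Proof of Theorem \ref{T3}}\label{S6}

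In view of (D), we consider $r$ slightly above $\rc$. Below, $C$ and $\delta$ are positive constants independent of $r$, $\eps$ and $\bn$.

Let $J=[\frac\pi3,\frac{2\pi}3]$. At $r=\rc$ we have $|G|<\al\be$ for $\te\in(0,\pi)$, and $G=\al\be=1$ at $\te=\pi$. We use the continuity of $r\mapsto\bh_r$ and Lemma \ref{Lprof}. For each small $\eps>0$, and all $r$ close enough to $\rc$ depending on $\eps$, they give
\begin{equation}\label{shift}
\begin{gathered}
|G|<\al\be\ \text{ on }(0,\tfrac{2\pi}3],\qquad|G-\eps|<\al\be\ \text{ on }[\tfrac\pi3,\pi],\\
\max(|G|,|G-\eps|)\le(1-\delta)\al\be\ \text{ on }J .
\end{gathered}
\end{equation}

Let $\bn$ be smooth, of degree $-1$, and equal to $\boe_3$ off a compact set. With $v$ and $B$ as in \eqref{excess}, put
\[
\Omega_\vartheta=\{x:\te(x)>\vartheta\},\qquad\Sigma=\{x:\te(x)\in J\},\qquad m=\|B\|_{L^2(\Sigma)} .
\]
We claim that there is $\vartheta\in J$ with
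\begin{equation}\label{level}
\int_{\Omega_\vartheta}\det\nabla v\,dx\ge-Cm^2 .
\end{equation}
On $\Sigma$, the quantities $|B|$ and $|\nabla v|$ are comparable. By the degree formula, $\int_\Sigma\det(\mathrm{Id}+\nabla v)\,dx$ is the area of the annulus on which the profile of $\bh$ lies in $J$. Since $\det(\mathrm{Id}+\nabla v)\ge\frac12-C|\nabla v|^2$, it follows that $|\Sigma|+\int_\Sigma|\nabla\te|^2dx\le C(1+m^2)$.

If $m\le1$, then $\int_\Sigma|\nabla v||\nabla\te|\,dx\le Cm$. The coarea formula provides a regular value $\vartheta\in J$ with $\int_{\rd\Omega_\vartheta}|\nabla v|\le Cm$. As $\rd\Omega_\vartheta$ is a finite union of closed curves,
\[
\Big|\int_{\Omega_\vartheta}\det\nabla v\,dx\Big|=\frac12\Big|\int_{\rd\Omega_\vartheta}v\times dv\Big|\le\Big(\int_{\rd\Omega_\vartheta}|\nabla v|\Big)^2\le Cm^2 .
\]
If $m>1$, we choose instead a regular value for which $\rd\Omega_\vartheta$ has length at most $Cm^2$. With $Y=x+v=\bh^{-1}\circ\bn$, we have $\det\nabla v=\det\nabla Y-\dv Y+1$. Here $\int_{\Omega_\vartheta}\det\nabla Y\,dx\ge0$ by the degree formula, and $|Y|\le C$ on $\rd\Omega_\vartheta$. This proves \eqref{level}.

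In \eqref{excess}, write $G=(G-\eps)+\eps$ on $\Omega_\vartheta$, and fix $\eps$ so small that $C\eps\le\delta/4$. Then \eqref{shift} and \eqref{level} give
\[
E[\bn]-E[\bh]\ge\int_{\{\bn\ne\boe_3\}}\kappa(\te)\,\big|\nabla\bn-(\nabla\bh)(\bh^{-1}(\bn))\big|^2dx,
\]
where $\kappa>0$ is continuous on $(0,\pi]$ and independent of $\bn$. The maps considered so far are $H^1$-dense in degree $-1$ \cite{SU,Me}. By Fatou's lemma, the inequality holds for every $\bn\in\cM$ of degree $-1$. Thus $\bh$ is a minimizer.

If $\bn$ is any minimizer, the integrand vanishes. So $\bn$ is Lipschitz, and on each component of the nonempty open set $\{\bn\ne\boe_3\}$ it is a translate of $\bh$. As $\bh$ omits $\boe_3$, such a component has no boundary point and equals $\R^2$. \qed

\section{Appendix}\label{S7}

\subsection{Admissibility of the standard potentials}\label{Sex}

Put $\tau=s^4$. For \eqref{Vp} we have $W=2s^{p/2}$. So $W/\sin\te=s^{p/2-1}/c$ is nondecreasing, and $s^2W=2\tau^{(p+4)/8}$ is concave.

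For \eqref{VZ}, $(W/\sin\te)^2=K+Z/c^2$ is nondecreasing. Also $s^2W=2\sqrt\Phi$, where $\Phi=(Z+K)\tau^{3/2}-K\tau^2$. This is concave, because
\[
\Phi_\tau^2-2\Phi\Phi_{\tau\tau}=\tfrac14(Z+K)\,\tau\,\big(3(Z+K)-2K\sqrt\tau\big)\ge0 .
\]

\subsection{Proof of Lemma \ref{Lprof}}\label{Sprof}

Put $w_0=\al-\be$, $w_1=W-w_0$ and $w_2=\al+\be-W$. By \eqref{sys},
\begin{align*}
w_0'&=-\frac{2s^2}\rho w_0+(2r\be-1)\sin\te,\\
w_1'&=\Big(c-\frac{2s^2}\rho\Big)w_1+\frac{2s^2c^2}\rho\Big(\frac{2s}{c^2}-\frac1s-4r\Big),\\
w_2'&=\Big(c-\frac{2c^2}\rho\Big)w_2+\frac{2sc^2}\rho(4rs-3).
\end{align*}
The treatment of $w_1$ and $w_2$ follows \cite{Du}. Let $\mu_j>0$ be the integrating factors. They are bounded, so $\mu_jw_j\to0$ at infinity. At the origin, $\mu_0$ and $\mu_1$ vanish, while $\mu_2$ has a positive limit.

Suppose that $w_0<0$ on some maximal interval. There $\be'<0$, by \eqref{sys}. Since $\mu_0w_0$ starts from zero, $2r\be-1$ is negative at some point of the interval, and hence on the rest of it. Then $\mu_0w_0$ keeps decreasing and cannot return to zero, even at infinity. So $w_0\ge0$.

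The source term for $w_1$ changes sign once, from $+$ to $-$, as $\rho$ increases. As $\mu_1w_1$ vanishes at both ends, $w_1>0$. This proves (i).

Likewise, $\mu_2w_2$ increases while $4rs>3$, and then decreases strictly to $0$. Since $w_2(0)=2a-2$, we obtain (ii).

Finally, \eqref{sys} gives
\[
\big((X^2-1)\sin^2\te\big)'=2\al\rho\sin\te\,(2r\sin\te-\rho)\le2r^2\al\sin^3\te ,
\]
and $\int_\te^\pi\sin^3\vartheta\,d\vartheta=\frac43c^4(1+2s^2)$. This proves (iii). \qed

\subsection{Proof of Lemma \ref{Lalg}}\label{Salg}

We use only $X\ge1$, $y>-1$, \eqref{ell}, \eqref{b} and Lemma \ref{Lap}.

\medskip\noindent\emph{Case 1: $y\le\frac23$.}
Substituting $X=\om-y$ and $\ell=\mu(1+y)$ in \eqref{f} gives $f=\frac13(1+y)P$, where
\[
P=(2-\mu-2y)\om^2+(y^2+8\mu y-1-\mu)\om+\tfrac14y^3-(\tfrac54+4\mu)y^2+(\tfrac{11}4+\mu-3\mu^2)y-\tfrac74-4\mu-3\mu^2 .
\]
This polynomial is concave in $\mu$. At $\mu=0$ it equals
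\[
(1-y)\big[2\om^2-(1+y)\om-\tfrac14(y^2-4y+7)\big]\ge(1-y)(2\om^2-2\om-3)>0 .
\]
We show below that $y$ lies in one of the following ranges, and that $\om\ge\om_0$ and $\mu\le\mu_0$ there.
\[
\begin{array}{c|c|c|c}
y&\om_0&\mu_0&P\text{ at }(\om_0,\mu_0)\text{ and the two endpoints}\\\hline
{}[-1/3,\ 2/3]&1.95&1/3&>0.12,\quad>0.34\\
{}[-1/2,\,-1/3]&2.25&3/7&>0.40,\quad>0.56\\
{}[-5/8,\,-1/2]&2.8&3/5&>0.85,\quad>1.00
\end{array}
\]
In each row, with $\mu=\mu_0$, we have $\rd_\om P=2\om(2-\mu-2y)+y^2+8\mu y-1-\mu>0$ for $\om\ge\om_0$. We also have $\rd_y^2P=2\om+\frac32y-\frac52-8\mu<0$ at $\om=\om_0$. So the last column implies $f>0$.

To justify the table, note that \eqref{ell} and \eqref{b} give
\begin{equation}\label{sy}
s\le\frac{1+2y}3+\frac{\eta-\ell}{3\om}.
\end{equation}
Let $y\in[-\frac13,\frac23]$ and suppose that $\mu>\frac13$. Then
\[
s<\frac{1+2y}3+\frac{(1+y)(2/3-y)}{5.85}\le\frac7{15}+\frac y2,
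\]
the last step being a quadratic inequality with negative discriminant. Hence $c^2\ell>\frac13(1+y)\big(1-(\frac7{15}+\frac y2)^2\big)$. The right side is log-concave and at least $\frac15$ at both endpoints. This contradicts Lemma \ref{Lap}(b).

Let $y\le-\frac13$. Then \eqref{sy} gives $s\le\frac19+\frac8{27\om}$. Using this and Lemma \ref{Lap}(a) in turn, we get $s\le0.264$, $\om\ge2.2$, $s\le\frac14$, and $\om\ge2.25$. Thus $\ell\le\frac{16}{75}$, which gives $\mu\le\frac37$ if $y\ge-\frac12$.

If $y\le-\frac12$, then \eqref{sy} improves to $s\le\frac19$. So $\om\ge2.8$ and $\ell\le\frac{81}{400}$. Since $s>0$, \eqref{sy} also forces $y>-\frac58$. Hence $\mu\le\frac35$.

\medskip\noindent\emph{Preparation for $y\ge\frac23$.}
Here $t\le\frac14$. Otherwise $\ell<\frac12$ by Lemma \ref{Lap}(b), and then $b=\ell+(1-y)(2\om-1-y)<\frac23\om$, contrary to \eqref{b}. Put $q=X-1$ and $z=y-1$. By Lemma \ref{Lap}(c), $0\le q<0.68$ and $q\le3.6\,t\le b$. Expanding \eqref{f}, we have
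\begin{equation}\label{f2}
f=z^2\Big[X-\Big(q+\frac z2\Big)^2\Big]-\frac23q^3z+b\,(L-\ell),\qquad L=1+q-\frac{q^2}3+2z .
\end{equation}
Since $z\ge-\frac13$ and $q+z=\om-2\le\frac34$, the square bracket is nonnegative.

\medskip\noindent\emph{Case 2: $\frac23\le y<1$.}
By \eqref{f2}, it suffices to show that $\ell<L$. Put $u=-z\in(0,\frac13]$. Then $b\ge\ell+u\om$, and so
\[
\ell\Big(\frac\ell\om+u\Big)\le3t\ell\le\frac3{5(1+s)}\le\frac{12}{35}.
\]
From $q\ge u-0.05$ we get $L\ge\frac{11}{12}-u$. From $q^2/3\le q/4$ we get $L\ge\frac34\om-\frac12-\frac54u$, hence $L/\om\ge0.49-0.65u$. Therefore
\[
L\Big(\frac L\om+u\Big)\ge\Big(\frac{11}{12}-u\Big)(0.49+0.35u)\ge0.35>\frac{12}{35},
\]
and $\ell<L$ follows.

\medskip\noindent\emph{Case 3: $y\ge1$.}
We claim that $\ell\le1+2z$. If not, Lemma \ref{Lap}(b) gives $c^2<\frac1{5(1+2z)}$, and so $b\le\frac{3\om c^2}{1+s}<\frac1{1+2z}$. Moreover, $z(2q+z)\le z(\frac32-z)\le\frac{2z}{1+2z}$. Adding these, we find $\ell-2z=b+z(2q+z)<1$, a contradiction. Thus $L-\ell\ge\frac34q$, and \eqref{f2} yields $f\ge\frac34q^2-\frac23q^3z\ge0$. \qed

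\end{document}
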